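\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\RR}{\mathbb R}
\newcommand{\HH}{\mathcal H}
\newcommand{\MM}{\mathcal M}
\newcommand{\EE}{\mathcal E}
\newcommand{\OL}{\overline}
\newcommand{\UL}{\underline}
\newcommand{\ep}{\epsilon}
\DeclareMathOperator{\cp}{cap}
\DeclareMathOperator{\dist}{dist}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{prevtheorem}{Theorem}
\renewcommand{\theprevtheorem}{\Alph{prevtheorem}}

\begin{document}

\title[A Criterion for Minimal Riesz Energy Asymptotics]{A Necessary and Sufficient Condition for Weighted Minimal Riesz Energy Asymptotics on Rectifiable Sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Minimal discrete Riesz energy, Rectifiable sets, Minkowski content, Capacity, Average density, Separation radius}
\subjclass{Primary 31C20, 28A78; Secondary 28A80, 52A40}

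\begin{abstract}
For a compact $(\HH_d,d)$-rectifiable set $A$ and any $s\ge d$, we give a necessary and sufficient condition for the minimal weighted Riesz $s$-energy on $A$ to obey the ``poppy-seed bagel'' asymptotics. The condition is that the part of $A$ where Hausdorff measure is thin has negligible capacity. It holds on every closed $d$-rectifiable set, so no smoothness is needed at the critical exponent $s=d$. The known sufficient condition for $s>d$, equality of Minkowski content and Hausdorff measure, is necessary exactly when $s$ exceeds the ambient dimension. For $s=d$ the criterion extends to self-similar and other unrectifiable sets. We also prove that minimal $d$-energy points on a closed $C^{1,\gamma}$ manifold are $cN^{-1/d}$-separated, which removes the logarithm from the known estimate.
\end{abstract}

\maketitle

\section{Introduction.}

Minimizing a repulsive energy is a simple way to spread many points over a curve, a surface, or a rougher set. For a Riesz potential whose exponent is at least the dimension of the set, the outcome is described by the poppy-seed bagel theorem: optimal points fill the set according to Hausdorff measure, and a weight in the potential changes this distribution in a predictable way. The theorem is known under one sufficient condition for exponents above the dimension, and under a more restrictive one at the dimension itself. We replace both by a condition that is also necessary.

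Let $A\subset\RR^{d'}$ be compact, with finite $d$-dimensional Hausdorff measure $\HH_d(A)$. Following Borodachov, Hardin and Saff \cite{BHS08}, a symmetric function $w:A\times A\to[0,\infty]$ is a \emph{CPD-weight} if
\begin{enumerate}
\item[(a)] it is continuous at $(x,x)$ for $\HH_d$-almost every $x\in A$;
\item[(b)] it has a positive lower bound near the diagonal;
\item[(c)] it is bounded on each closed set that misses the diagonal.
\end{enumerate}
For a set $\omega_N=\{x_1,\dots,x_N\}$ of $N$ distinct points put
$$
E^w_s(\omega_N):=\sum_{i\ne j}\frac{w(x_i,x_j)}{|x_i-x_j|^s},\qquad
\EE^w_s(A,N):=\inf_{\omega_N\subset A}E^w_s(\omega_N).
$$
The superscript is omitted when $w\equiv1$. We address three questions.\smallskip

(i) For a given $s\ge d$, on exactly which rectifiable sets does the poppy-seed bagel theorem hold?

(ii) What takes its place at $s=d$ when $A$ is not rectifiable?

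(iii) Are optimal points for $s=d$ separated by a multiple of $N^{-1/d}$?\smallskip

The rest of this section fixes notation and reviews earlier work. The results are stated in Section 2. Section 3 contains the lemmas for questions (i) and (ii), which are answered in Section 4. Section 5 treats question (iii) and can be read independently.

\subsection{Notation and previous results.}
We write $B(x,r)$ for the open ball, $X(r):=\{x:\dist(x,X)<r\}$, and $\mu:=\HH_d|_A$. For integer $d$, the measure $\HH_d$ agrees with Lebesgue measure $\mathcal L_d$ on $\RR^d$, and $\beta_d$ is the volume of the unit ball of $\RR^d$ (with $\beta_0=1$). The upper and lower limits of $\mathcal L_{d'}(X(r))/(\beta_{d'-d}r^{d'-d})$ as $r\to0$ are the Minkowski contents $\OL\MM_d(X)$ and $\UL\MM_d(X)$. Their common value, if any, is $\MM_d(X)$.

A set is \emph{$d$-rectifiable} if it is a Lipschitz image of a bounded subset of $\RR^d$. It is \emph{$(\HH_d,d)$-rectifiable} if it has finite measure and countably many $d$-rectifiable sets cover $\HH_d$-almost all of it. By \cite[3.2.39]{Fed},
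\begin{equation}\label{fed}
\MM_d(K)=\HH_d(K)\quad\text{for every closed $d$-rectifiable set $K$.}
\end{equation}

Let $\tau_{s,d}(N):=N^{1+s/d}$ for $s>d$ and $\tau_{d,d}(N):=N^2\log N$. Denote by $\UL g^w_{s,d}(A)$, $\OL g^w_{s,d}(A)$ and $g^w_{s,d}(A)$ the lower limit, upper limit and limit of $\EE^w_s(A,N)/\tau_{s,d}(N)$. We use the conventions $\inf\emptyset=\infty$ and $1/0=\infty$. The constant $C_{s,d}:=g_{s,d}([0,1]^d)$ is positive and finite, and $C_{d,d}=\beta_d$ \cite{HS}.

Given a finite measure $m$ on $A$, set $dm^w:=w(x,x)^{-d/s}\,dm$. We say that \emph{the $s$-energy on $A$ is governed by $m$} if the following two statements hold for every CPD-weight $w$. First,
\begin{equation}\label{law1}
g^w_{s,d}(A)=m^w(A)^{-s/d}.
\end{equation}
Second, if $m^w(A)>0$, then configurations $\omega_N\subset A$ with $E^w_s(\omega_N)/\EE^w_s(A,N)\to1$ satisfy
\begin{equation}\label{law2}
\frac1N\sum_{x\in\omega_N}\delta_x\ \stackrel{*}{\longrightarrow}\ \frac{m^w}{m^w(A)},\qquad N\to\infty.
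\end{equation}
The poppy-seed bagel theorem is this assertion for $m=C_{s,d}^{-d/s}\mu$. Extending work of Hardin and Saff \cite{HS}, the authors of \cite{BHS08} proved it in two cases.

\begin{prevtheorem}\label{A}
If $s>d$ and $A$ is a closed $d$-rectifiable set, then the $s$-energy on $A$ is governed by $C_{s,d}^{-d/s}\mu$.
\end{prevtheorem}

\begin{prevtheorem}\label{B}
If $A$ is a compact subset of a $d$-dimensional $C^1$ manifold, then the $d$-energy on $A$ is governed by $\beta_d^{-1}\mu$.
\end{prevtheorem}

Theorem \ref{A} remains true for compact $(\HH_d,d)$-rectifiable sets with $\MM_d(A)=\HH_d(A)$; see \cite{BHS14}. If instead $\OL\MM_d(A)>\HH_d(A)$, its conclusion fails for all sufficiently large $s$, with an unspecified threshold \cite{BHS07}. The widest class we know for Theorem \ref{B} is that of the strongly rectifiable sets \cite[Section 9.5]{BHS19}. For each $\ep>0$, such a set consists of \emph{finitely} many $(1+\ep)$-bi-Lipschitz pieces and a negligible remainder. On self-similar sets, $g_{s,d}$ need not exist when $s$ is large \cite{BHS07,RV}. The related continuous problem, with exponent increasing to $d$, is studied in \cite{CH,Cal,FL}.

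For the separation radius $\delta(\omega_N):=\min_{i\ne j}|x_i-x_j|$, the method of Kuijlaars and Saff \cite{KS} gives the following \cite[Theorem 4]{BHS08}.

\begin{prevtheorem}\label{C}
Let $\HH_d(A)>0$ and let $w$ be a bounded, lower semicontinuous CPD-weight. Minimizers $\omega_N^*$ of $E^w_s$ satisfy $\delta(\omega_N^*)\ge cN^{-1/d}$ if $s>d$, and $\delta(\omega_N^*)\ge c(N\log N)^{-1/d}$ if $s=d$.
\end{prevtheorem}

To our knowledge, the logarithm had not been removed even for the sphere $S^d$, $d\ge2$.

\section{Main results.}

For $s,r>0$ and finite Borel measures $\nu,\nu'$, let
$$
k_{s,r}(x,y):=(|x-y|^2+r^2)^{-s/2},\qquad I_{s,r}(\nu,\nu'):=\iint k_{s,r}\,d\nu\,d\nu',
$$
and $I_{s,r}(\nu):=I_{s,r}(\nu,\nu)$. For a Borel set $X$, let $\cp_{s,r}(X)$ be the supremum of $1/I_{s,r}(\nu)$ over probability measures carried by $X$, with $\cp_{s,r}(\emptyset):=0$. Comparable capacities were used by Falconer \cite{Fal} to study box dimensions of projections.

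The \emph{thin part} of $A$ at scale $r$ is
\begin{equation}\label{thin}
T_r:=\{x\in A:\ \mu(B(x,r))<\tfrac12ar^d\},
\end{equation}
where $a:=\beta_d$ if $A$ is $(\HH_d,d)$-rectifiable. We say that $A$ satisfies \emph{condition $(P_s)$} if
\begin{align*}
&\lim_{r\to0}\,r^{d-s}\cp_{s,r}(T_r)=0 &&\text{in the case } s>d,\\
&\lim_{r\to0}\,\log(1/r)\cp_{d,r^\lambda}(T_r)=0\ \text{ for every }\lambda>1&&\text{in the case } s=d.
\end{align*}

\begin{theorem}\label{T1}
Let $A\subset\RR^{d'}$ be compact and $(\HH_d,d)$-rectifiable, and let $s\ge d$. The following are equivalent:
\begin{enumerate}
\item[(a)] $A$ satisfies $(P_s)$;
\item[(b)] $g_{s,d}(A)=C_{s,d}\HH_d(A)^{-s/d}$;
\item[(c)] the $s$-energy on $A$ is governed by $C_{s,d}^{-d/s}\mu$.
\end{enumerate}
If they fail, then $\UL g_{s,d}(A)<C_{s,d}\HH_d(A)^{-s/d}$.
\end{theorem}

The next result compares $(P_s)$ with the Minkowski content condition.

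\begin{theorem}\label{T2}
Let $A\subset\RR^{d'}$ be compact and $(\HH_d,d)$-rectifiable.
\begin{enumerate}
\item[(a)] $(P_s)$ implies $(P_t)$ whenever $d\le t\le s$.
\item[(b)] If $\MM_d(A)=\HH_d(A)$, then $(P_s)$ holds for all $s\ge d$.
\item[(c)] If $(P_s)$ holds for some $s>d'$, then $\MM_d(A)=\HH_d(A)$.
\item[(d)] For all integers $1\le d<d'$ there is such a set with $\OL\MM_d(A)>\HH_d(A)>0$ that satisfies $(P_s)$ for every $s\in[d,d']$.
\end{enumerate}
\end{theorem}

Thus Theorem \ref{T1} enlarges the class of sets in \cite{BHS14} for every $s\in(d,d']$, and shows that this class cannot be enlarged, among $(\HH_d,d)$-rectifiable sets, for any $s>d'$. By \eqref{fed}, it also removes the smoothness hypothesis from Theorem \ref{B}.

\begin{corollary}\label{C1}
Let $A$ be a closed $d$-rectifiable set, or more generally a compact $(\HH_d,d)$-rectifiable set with $\MM_d(A)=\HH_d(A)$. For every CPD-weight $w$,
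$$
\lim_{N\to\infty}\frac{\EE^w_d(A,N)}{N^2\log N}=\beta_d\Big(\int_A\frac{d\HH_d(x)}{w(x,x)}\Big)^{-1}.
$$
If the integral is positive, asymptotically minimizing configurations have limiting $\HH_d$-density proportional to $1/w(x,x)$.
\end{corollary}

At the critical exponent we do not need rectifiability. Let $d>0$ be real. Call a compact set $A$ with $\HH_d(A)<\infty$ \emph{admissible} if there is $a>0$ such that, for $\mu$-almost every $x$, we have $\liminf_{r\to0}r^{-d}\mu(B(x,r))\ge a$ and the \emph{average density} of Bedford and Fisher \cite{BF},
$$
D(x):=\lim_{\ep\to0}\frac1{\log(1/\ep)}\int_\ep^1\frac{\mu(B(x,r))}{r^d}\,\frac{dr}r,
$$
exists. We use this $a$ in \eqref{thin} and put $d\sigma:=D^{-1}d\mu$. Every compact $(\HH_d,d)$-rectifiable set is admissible with $D=a=\beta_d$ \cite[3.2.19]{Fed}.

\begin{theorem}\label{T3}
For an admissible set $A$ the following are equivalent: {\rm(a)} $A$ satisfies $(P_d)$; {\rm(b)} $g_{d,d}(A)=1/\sigma(A)$; {\rm(c)} the $d$-energy on $A$ is governed by $\sigma$. If they fail, then $\UL g_{d,d}(A)<1/\sigma(A)$.
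\end{theorem}

Suppose $A$ is strictly self-similar, that is, a disjoint union of finitely many smaller similar copies of itself, and let $d$ be its dimension. Then $0<\HH_d(A)<\infty$ and $\mu(B(x,r))\ge ar^d$ for all $x\in A$, $r\le1$ and some $a>0$. Moreover, $D$ exists and is constant almost everywhere (see \cite{Za} and the summary in \cite{FL}). Hence $T_r$ is empty for $r\le1$, and we obtain the following.

\begin{corollary}\label{C2}
On a strictly self-similar set $A$ of dimension $d$, the $d$-energy is governed by $\mu/D$. In particular, $g_{d,d}(A)=D/\HH_d(A)$.
\end{corollary}

The same proof applies to the continuous energy $V_q(A):=\inf_\nu\iint|x-y|^{-q}d\nu\,d\nu$, where $\nu$ ranges over probability measures on $A$.

\begin{corollary}\label{C3}
If $A$ is admissible and satisfies $(P_d)$, then $(d-q)V_q(A)\to d/\sigma(A)$ as $q\uparrow d$.
\end{corollary}

Fan and Laugesen \cite{FL} proved this for strongly rectifiable sets and conjectured it for strictly self-similar sets.

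Finally, we answer question (iii) on manifolds without boundary.

\begin{theorem}\label{T4}
Let $A\subset\RR^{d'}$ be a compact $d$-dimensional $C^{1,\gamma}$ submanifold without boundary, $0<\gamma\le1$. Let $w$ be symmetric, positive and H\"older continuous on $A\times A$. There is $c>0$ such that every minimizer $\omega_N^*$ of $E^w_d$ on $A$ satisfies
$$
\delta(\omega_N^*)\ge cN^{-1/d},\qquad N\ge2.
$$
\end{theorem}

{\bf Remark.} The order $N^{-1/d}$ is optimal, by a volume count. If $\rho$ is a positive H\"older continuous probability density on $A$, the weight $(\rho(x)\rho(y))^{-1/2}$ therefore yields well-separated points with limiting density $\rho$ already for $s=d$. For general $d$-rectifiable sets the logarithm in Theorem \ref{C} cannot be removed; see the end of Section 5.

\section{Lemmas.}

The letters $c,C$ denote positive constants that may change from line to line. We put $\ell(\ep):=d\log(1/\ep)$. When $s=d$ we abbreviate $k_{d,\ep}$, $I_{d,\ep}$, $\cp_{d,\ep}$ to $k_\ep$, $I_\ep$, $\cp_\ep$, and write $U^\nu_\ep(x):=\int k_\ep(x,y)\,d\nu(y)$. A finite set $\omega$ is identified with its counting measure, so that
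\begin{equation}\label{diag}
I_{s,r}(\omega)\le E_s(\omega)+|\omega|r^{-s}.
\end{equation}

\subsection{Capacity and discrete energy.}

\begin{lemma}\label{Lcap}
Let $\nu,\nu'$ be finite Borel measures and $X$ a Borel set.
\begin{enumerate}
\item[(a)] $I_{s,r}(\nu,\nu')^2\le I_{s,r}(\nu)I_{s,r}(\nu')$.
\item[(b)] $\nu(X)^2\le I_{s,r}(\nu)\cp_{s,r}(X)$. The capacity is nondecreasing in $X$ and in $r$, and countably subadditive in $X$.
\item[(c)] If $n$ balls of radius $2r$ cover $X$, then $\cp_{s,r}(X)\le17^{s/2}nr^s$.
\item[(d)] Let $s>d>0$ and $0<\ep\le r_1<r_2$. Suppose that for each $r\in[r_1,r_2]$ there is a Borel set $X_r$ with $\nu(X_r)\ge1/2$ and $r^{d-s}\cp_{s,r}(X_r)\le\eta$. Then $I_{d,\ep}(\nu)\ge c\eta^{-1}\log(r_2/r_1)$, where $c=c(s,d)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The kernel equals $\Gamma(s/2)^{-1}\int_0^\infty t^{s/2-1}e^{-tr^2}e^{-t|x-y|^2}dt$. It is therefore positive definite, which gives (a). The inequality and the monotonicity in (b) follow from the definition. If a probability measure $\nu$ is carried by a disjoint union of sets $X_i$, then
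$$
I_{s,r}(\nu)\ge\sum_i\frac{\nu(X_i)^2}{\cp_{s,r}(X_i)}\ge\Big(\sum_i\cp_{s,r}(X_i)\Big)^{-1}
$$
by the Cauchy--Schwarz inequality. This is subadditivity, and (c) follows from it. For (d), note that
$$
\int_\ep^\infty r^{s-d}k_{s,r}(x,y)\frac{dr}r\le C\min\{|x-y|^{-d},\ep^{-d}\}\le Ck_{d,\ep}(x,y).
$$
Integrate with respect to $\nu\otimes\nu$, and use $r^{s-d}I_{s,r}(\nu)\ge1/(4\eta)$ on $[r_1,r_2]$.
\end{proof}

We pass from measures to configurations by the standard method of sampling and deletion.

\begin{lemma}\label{Lsample}
Let $\nu$ be a probability measure carried by $X$, let $0<\ep\le t$ and $0<\eta\le1$, and put $c_s:=2^{-4-s/2}$. If $Nt^sI_{s,\ep}(\nu)\le c_s\eta^2$, then some $N$-point set $\omega\subset X$ satisfies
$$
E_s(\omega)\le(1+\eta)^3(1+\ep^2/t^2)^{s/2}N^2I_{s,\ep}(\nu).
$$
\end{lemma}

\begin{proof}
Draw $n=N+\lfloor\eta N\rfloor$ independent points $x_i$ with law $\nu$. Let $Z:=\sum_{i\ne j}k_{s,\ep}(x_i,x_j)$, and let $Y$ count the pairs $i\ne j$ with $|x_i-x_j|<t$. Then $\mathbb EZ\le n^2I_{s,\ep}(\nu)$ and $\mathbb EY\le(2t^2)^{s/2}\,\mathbb EZ\le\eta^2N/4$. By Markov's inequality, the events $Y\ge\eta N$ and $Z>(1+\eta)\mathbb EZ$ have probabilities at most $\eta/4$ and $1-\eta/2$. Take an outcome in neither event, and delete one point from each close pair. At least $N$ points remain, and any two of them satisfy $|x-y|^{-s}\le(1+\ep^2/t^2)^{s/2}k_{s,\ep}(x,y)$.
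\end{proof}

\begin{lemma}\label{Lcrit}
For every compact set $P$ and every real $d>0$,
$$
\frac1{\UL g_{d,d}(P)}=\limsup_{\ep\to0}\ell(\ep)\cp_\ep(P),\qquad
\frac1{\OL g_{d,d}(P)}\ge\liminf_{\ep\to0}\ell(\ep)\cp_\ep(P).
$$
\end{lemma}

\begin{proof}
With $\ep=N^{-1/d}$, inequality \eqref{diag} gives $\EE_d(P,N)\ge N^2/\cp_\ep(P)-N^2$. This proves ``$\le$'' in the first relation.

Now suppose that $\ell(\ep)\cp_\ep(P)>\kappa>0$ along a sequence $\ep\to0$. Choose probability measures $\nu$ on $P$ with $I_\ep(\nu)\le\ell(\ep)/\kappa$. Let $N$ be the largest integer with $N\log^3N\le\ep^{-d}$, so that $\ell(\ep)/\log N\to1$. For large $N$, Lemma \ref{Lsample} applies with $t^{-d}=N\log^2N$ and $\eta=(\log N)^{-1/4}$. It gives $\EE_d(P,N)\le(1+o(1))\kappa^{-1}N^2\log N$. Since every large $N$ arises from some $\ep$, both remaining inequalities follow.
\end{proof}

\subsection{Lemmas from geometric measure theory.}
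In this subsection and the next, $A$ is admissible. Define $\alpha\in(0,1)$ by $(1-\alpha)^d=2/3$. We call a compact set $K\subset A$ \emph{good} if, for some $M,r_K>0$,
\begin{enumerate}
\item[(G1)] $\mu(B(x,r))\le Mr^d$ for $x\in K$ and $r>0$;
\item[(G2)] $\mu(B(x,r))\ge\frac34ar^d$ for $x\in K$ and $0<r\le r_K$;
\item[(G3)] $U^\sigma_\ep/\ell(\ep)\to1$ uniformly on $K$ as $\ep\to0$;
\item[(G4)] $K$ is $d$-rectifiable, in case $A$ is $(\HH_d,d)$-rectifiable.
\end{enumerate}

\begin{lemma}\label{Lgood}
Let $X\subset A$ be a Borel set.
\begin{enumerate}
\item[(a)] $U_\ep^{\sigma|_X}(x)/\ell(\ep)\to1$ for $\mu$-almost every $x\in X$.
\item[(b)] $X$ contains good sets $K$ with $\mu(X\setminus K)$ arbitrarily small.
\item[(c)] If $K$ is good and $r\le r_K$, then $T_r\cap K(\alpha r)=\emptyset$.
\end{enumerate}
\end{lemma}

\begin{proof}
For almost every $x\in X$, the ratio $\mu(B(x,r))/r^d$ is bounded, and $\sigma(X\cap B(x,r))/\mu(B(x,r))\to1/D(x)$ \cite[Theorem 6.2 and Corollary 2.14]{Mat}. So $f(r):=r^{-d}\sigma(X\cap B(x,r))$ is bounded and has logarithmic mean $1$. Part (a) follows because
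$$
U_\ep^{\sigma|_X}(x)=d\int_0^\infty\frac{f(r)\,r^{d+1}}{(r^2+\ep^2)^{d/2+1}}\,dr=d\int_\ep^1f(r)\frac{dr}r+O(1).
$$
Part (b) follows from Egorov's theorem and inner regularity; for (G4), note that subsets and finite unions of $d$-rectifiable sets are $d$-rectifiable. Finally, if $x\in K(\alpha r)$, then $B(x,r)\supset B(y,(1-\alpha)r)$ for some $y\in K$. By (G2), $\mu(B(x,r))\ge\frac12ar^d$, which proves (c).
\end{proof}

\subsection{Regularity lemma.}
Under $(P_s)$, the portion of $A$ lying away from a subset of nearly full measure has small capacity.

\begin{lemma}\label{Lreg}
Assume $(P_s)$, and let $\eta>0$ and $0<\theta<1$. There is $\delta>0$ such that every compact $F\subset A$ with $\mu(A\setminus F)<\delta$ satisfies
\begin{align}
&\limsup_{r\to0}\,r^{d-s}\cp_{s,r}(A\setminus F(r))<\eta&&\text{if }s>d,\label{reg1}\\
&\limsup_{\ep\to0}\,\ell(\ep)\cp_\ep(A\setminus F(\ep^\theta))<\eta&&\text{if }s=d.\label{reg2}
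\end{align}
\end{lemma}

\begin{proof}
Let $Y_r:=A\setminus(F(r)\cup T_r)$. For $x\in Y_r$, the ball $B(x,r)$ misses $F$ and has measure at least $ar^d/2$. A maximal $2r$-separated subset of $Y_r$ therefore has at most $2\delta/(ar^d)$ points. By Lemma \ref{Lcap}(c), for each $t>0$,
\begin{equation}\label{Y}
r^{d-t}\cp_{t,r}(Y_r)\le2\cdot17^{t/2}\delta/a.
\end{equation}
If $s>d$, then \eqref{reg1} follows from \eqref{Y}, $(P_s)$ and subadditivity.

Let $s=d$, and fix $\theta'\in(\theta,1)$. For $r\in[\ep^{\theta'},\ep^\theta]$ we have $\ep\le r^{1/\theta'}$. So $(P_d)$ with $\lambda=1/\theta'$ gives $\ell(\ep)\cp_\ep(T_r)\to0$, uniformly for these $r$. Let $\nu$ be a probability measure on $A\setminus F(\ep^\theta)$. If $\nu(T_r)\ge1/2$ for one such $r$, then $I_\ep(\nu)\ge2\ell(\ep)/\eta$ by Lemma \ref{Lcap}(b), once $\ep$ is small. Otherwise $\nu(Y_r)\ge1/2$ for all such $r$. Then Lemma \ref{Lcap}(d) and \eqref{Y}, with exponent $d+1$, give $I_\ep(\nu)\ge c(\theta'-\theta)\ell(\ep)/\delta$, where $c=c(a,d)$. This also exceeds $2\ell(\ep)/\eta$ if $\delta$ is small.
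\end{proof}

\subsection{Passing to weights.}
For $m$ a multiple of $\HH_d$, the next lemma is \cite[Lemma 6]{BHS08}. We include its argument because we need a general $m$.

\begin{lemma}\label{Lweight}
Let $s\ge d>0$, and let $m\ll\HH_d$ be a finite Borel measure on a compact set $A$. If $g_{s,d}(P)=m(P)^{-s/d}$ for every compact $P\subset A$, then the $s$-energy on $A$ is governed by $m$.
\end{lemma}

\begin{proof}
We use Lemmas 1 and 2 of \cite{BHS08}, valid for real $s\ge d>0$. They state that $(\UL g^w_{s,d})^{-d/s}$ is subadditive, and that $(\OL g^w_{s,d})^{-d/s}$ is superadditive on two sets at positive distance if $w$ is bounded on their product.

Cut $A$ along $m$-null hyperplanes into finitely many compact pieces $P_j$ of diameter at most $\delta$. Choose disjoint compact sets $Q_j\subset P_j$ with $m(A\setminus\bigcup Q_j)<\delta$. Let $\UL w_j$ and $\OL w_j$ be the infimum and supremum of $w$ on $P_j\times P_j$. Then
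$$
\sum_j\OL w_j^{\,-d/s}m(Q_j)\le\OL g^w_{s,d}(A)^{-d/s}\le\UL g^w_{s,d}(A)^{-d/s}\le\sum_j\UL w_j^{-d/s}m(P_j).
$$
As $\delta\to0$, both sums tend to $m^w(A)$, by dominated convergence and properties (a), (b) of a CPD-weight. This proves \eqref{law1} for $A$, and likewise for each compact subset of $A$.

Let $m^w(A)>0$ and let $\omega_N$ be asymptotically minimizing. Take a compact $P\subset A$ whose relative boundary is $m$-null, and put $P':=\OL{A\setminus P}$. If $|\omega_N\cap P|/N\to u$ along a subsequence, then discarding the interactions between $P$ and $A\setminus P$ gives
$$
m^w(A)^{-s/d}\ge u^{1+s/d}m^w(P)^{-s/d}+(1-u)^{1+s/d}m^w(P')^{-s/d},
$$
with $0\cdot\infty=0$. Since $m^w(P)+m^w(P')=m^w(A)$, strict convexity forces $u=m^w(P)/m^w(A)$. This implies \eqref{law2}.
\end{proof}

\section{Proofs of main theorems.}

In Theorems \ref{T1} and \ref{T3}, (c) trivially implies (b). It remains to show that (a) implies (c), and that the strict inequality holds when (a) fails.

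\subsection{Proof of Theorem \ref{T3}.}
\emph{Sufficiency.} Assume $(P_d)$. By Lemmas \ref{Lcrit} and \ref{Lweight}, it suffices to prove that
\begin{equation}\label{caplim}
\lim_{\ep\to0}\ell(\ep)\cp_\ep(P)=\sigma(P)\quad\text{for every compact }P\subset A.
\end{equation}
If $K$ is good, then (G3) gives
\begin{equation}\label{self}
I_\ep(\sigma|_K)\le(\sigma(K)+o(1))\ell(\ep).
\end{equation}
Taking $K\subset P$ and using Lemma \ref{Lgood}(b), we see that the lower limit in \eqref{caplim} is at least $\sigma(P)$.

For the upper limit, fix $\eta,\theta$ and take $\delta$ from Lemma \ref{Lreg}. By Lemma \ref{Lgood} and Egorov's theorem, we can choose a good set $K\subset P$ and compact sets $K'\subset K$ and $F'\subset A\setminus P$ with two properties: $U_\ep^{\sigma|_K}/\ell(\ep)\to1$ uniformly on $K'$, and $F:=K'\cup F'$ satisfies $\mu(A\setminus F)<\delta$. Since $\dist(P,F')>0$, for small $\ep$ we have
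\begin{equation}\label{split}
P\subset K'(\ep^\theta)\cup\big(A\setminus F(\ep^\theta)\big).
\end{equation}
The triangle inequality shows that $k_t(x,z)\ge(1+|x-y|/t)^{-d}k_t(y,z)$. Put $t:=\ep^\theta\ell(\ep)\ge\ep$. If $y\in K'$ and $|x-y|<\ep^\theta$, then, uniformly in $x$ and $y$,
$$
U_\ep^{\sigma|_K}(x)\ge U_t^{\sigma|_K}(x)\ge(1+1/\ell(\ep))^{-d}\,U_t^{\sigma|_K}(y)=(\theta+o(1))\ell(\ep).
$$
By Lemma \ref{Lcap}(a) and \eqref{self}, every probability measure $\nu$ on $K'(\ep^\theta)$ therefore satisfies
$$
(\theta+o(1))^2\ell(\ep)^2\le I_\ep(\nu,\sigma|_K)^2\le I_\ep(\nu)\,(\sigma(P)+o(1))\,\ell(\ep).
$$
Combining this with \eqref{split} and \eqref{reg2} gives $\limsup\ell(\ep)\cp_\ep(P)\le\theta^{-2}\sigma(P)+\eta$. Letting $\eta\to0$ and $\theta\to1$ proves \eqref{caplim}.

\emph{Necessity.} Suppose $(P_d)$ fails. Then there are $\lambda>1$, $\kappa>0$, a sequence $r\to0$, and probability measures $\nu$ on $T_r$ with $I_\ep(\nu)\le\ell(\ep)/\kappa$, where $\ep=r^\lambda$.

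Let $K$ be good and let $x\in T_r$, $r\le r_K$. Let $y$ be a point of $K$ nearest to $x$. Then $t:=|x-y|\ge\alpha r$ by Lemma \ref{Lgood}(c). Fix $\Lambda>1$. By (G1), the points $z\in K$ with $|z-y|\le\Lambda t$ contribute at most $M\Lambda^d/a$ to $\int_K|x-z|^{-d}d\sigma(z)$. The other points satisfy
$$
|x-z|^{-d}\le\Big(\frac{\Lambda+1}{\Lambda-1}\Big)^dk_{\alpha r}(y,z).
$$
Since $\Lambda$ is arbitrary, (G3) gives
$$
I_\ep(\nu,\sigma|_K)\le(1+o(1))\ell(r)=(1/\lambda+o(1))\ell(\ep).
$$
Test the capacity of $A$ with $\sigma|_K+b\nu$, where $b:=\kappa(1-1/\lambda)$. Using \eqref{self} and the inequality $u^2/v\ge2u-v$, we get
$$
\limsup_{\ep\to0}\ell(\ep)\cp_\ep(A)\ge\frac{(\sigma(K)+b)^2}{\sigma(K)+2b/\lambda+b^2/\kappa}\ge\sigma(K)+\kappa(1-1/\lambda)^2.
$$
Let $\sigma(K)\to\sigma(A)$. Lemma \ref{Lcrit} then yields $\UL g_{d,d}(A)<1/\sigma(A)$. \qed

\begin{proof}[Proof of Corollary \ref{C3}]
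For $0<q<d$, scaling gives
$$
|x-y|^{-q}=c_q\int_0^\infty\ep^{d-q-1}k_\ep(x,y)\,d\ep,\qquad c_q^{-1}=\int_0^\infty\frac{u^{d-q-1}\,du}{(1+u^2)^{d/2}}.
$$
As $q\uparrow d$ we have $c_q/(d-q)\to1$, and $(d-q)^2\int_0^{\ep_0}\ep^{d-q-1}\ell(\ep)\,d\ep\to d$ for each $\ep_0\in(0,1)$. For a probability measure, the range $\ep>\ep_0$ contributes $O(d-q)$ to the $q$-energy. The lower bound for $V_q(A)$ now follows from \eqref{caplim}. The upper bound follows from \eqref{self}, using the measures $\sigma|_K/\sigma(K)$ with $\sigma(K)\to\sigma(A)$.
\end{proof}

\subsection{Proof of Theorem \ref{T1}.}
The case $s=d$ is contained in Theorem \ref{T3}, so let $s>d$. Theorem \ref{A} gives $g_{s,d}(K)=C_{s,d}\mu(K)^{-s/d}$ for every good set $K$.

\emph{Sufficiency.} Assume $(P_s)$ and let $P\subset A$ be compact. Approximating $P$ by good subsets gives $\OL g_{s,d}(P)\le C_{s,d}\mu(P)^{-s/d}$. By Lemma \ref{Lweight}, we only need the matching lower bound. We move points onto a good set, as in \cite[Lemma 5]{BHS08}, but count the exceptional points by capacity instead of volume.

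Suppose that $\omega_N\subset P$ and $E_s(\omega_N)\le RN^{1+s/d}$ along a subsequence. Fix $\rho\in(0,1/2)$ with $\rho+R\rho^s<1$. Put $r:=\rho^2N^{-1/d}$ and $\eta:=\rho^2/(R+\rho^{-2s})$. Choose a good set $K\subset P$ and a compact set $F'\subset A\setminus P$ such that $F:=K\cup F'$ satisfies \eqref{reg1}. For large $N$ we have $P\setminus K(r)\subset A\setminus F(r)$. So Lemma \ref{Lcap}(b) and \eqref{diag} give
$$
|\omega_N\setminus K(r)|^2\le(R+\rho^{-2s})N^{1+s/d}\,\eta\,r^{s-d}\le\rho^2N^2.
$$
Also, at most $R\rho^sN$ points of $\omega_N$ have a neighbor closer than $\rho N^{-1/d}$. Discard the points of both kinds, and move each remaining point to a nearest point of $K$. Every mutual distance is multiplied by at least $1-2\rho$. Hence, along the subsequence,
$$
\liminf\frac{E_s(\omega_N)}{N^{1+s/d}}\ge(1-2\rho)^s(1-\rho-R\rho^s)^{1+s/d}\,g_{s,d}(K).
$$
Now use $g_{s,d}(K)\ge C_{s,d}\mu(P)^{-s/d}$ and let $\rho\to0$.

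\emph{Necessity.} As in the best-packing argument of \cite{BHS07}, we add points lying away from a good set. Here we must also control their interaction with the other points.

If $(P_s)$ fails, there are $\kappa>0$, a sequence $r\to0$, and probability measures $\nu$ on $T_r$ with $I_{s,r}(\nu)\le r^{d-s}/\kappa$. Put $b:=c_s\kappa$ and $n:=\lfloor br^{-d}\rfloor$. Lemma \ref{Lsample}, with $\ep=t=r$ and $\eta=1$, provides an $n$-point set $Z\subset T_r$ with $E_s(Z)\le nr^{-s}$. In particular $\UL g_{s,d}(A)\le b^{-s/d}<\infty$, which settles the case $\mu(A)=0$.

Otherwise, let $K$ be a good set with $\mu(K)>0$, and put $G:=g_{s,d}(K)$. Fix $\Lambda>1$, let $N:=\lfloor(\Lambda/r)^d\rfloor$, and let $\omega_N$ minimize $E_s$ on $K$. Along our sequence,
$$
n/N\to b\Lambda^{-d},\qquad nr^{-s}/N^{1+s/d}\to b\Lambda^{-d-s}.
$$
Since $\dist(Z,K)\ge\alpha r$ for small $r$, Lemma \ref{Lcap}(a) and \eqref{diag} give
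$$
\sum_{z\in Z}\sum_{x\in\omega_N}|z-x|^{-s}\le C\,I_{s,r}(Z,\omega_N)\le C\,(2nr^{-s})^{1/2}\big(E_s(\omega_N)+Nr^{-s}\big)^{1/2},
$$
where $C$ depends only on $s$ and $d$. The configurations $\omega_N\cup Z$ thus show that
$$
\UL g_{s,d}(A)\le\frac{G+b\Lambda^{-d-s}+C\big(b\Lambda^{-d-s}(G+\Lambda^{-s})\big)^{1/2}}{(1+b\Lambda^{-d})^{1+s/d}}.
$$
Neither $b$ nor $C$ depends on $K$. Letting $\mu(K)\to\mu(A)$, we may take $G=C_{s,d}\mu(A)^{-s/d}$. Because $s>d$, the right side equals $G-(1+s/d)Gb\Lambda^{-d}+o(\Lambda^{-d})$ as $\Lambda\to\infty$. This is less than $G$ for large $\Lambda$. \qed

\subsection{Proof of Theorem \ref{T2}.}
(a) Let $d<t\le s$. Then $r^tk_{t,r}\ge r^sk_{s,r}$, so $r^{-t}\cp_{t,r}\le r^{-s}\cp_{s,r}$, and the claim follows. Now let $t=d<s$ and $\eta>0$. Choose a good set $K$ such that \eqref{reg1} holds with $F=K$. For small $r$ and all $\rho\le\alpha r$ we have $T_r\subset A\setminus K(\rho)$, and hence $\rho^{d-s}\cp_{s,\rho}(T_r)\le\eta$. Lemma \ref{Lcap}(d), applied on $[r^\lambda,\alpha r]$, gives
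$$
\limsup_{r\to0}\,\log(1/r)\cp_{d,r^\lambda}(T_r)\le C\eta/(\lambda-1).
$$
Since $\eta$ is arbitrary, $(P_d)$ holds.

(b) By (a), we may assume $s>d$. Let $K$ be good with $\mu(A\setminus K)<\delta$, and let $Z$ be a maximal $r$-separated subset of $T_r$. For small $r$, the balls $B(z,\alpha r/2)$, $z\in Z$, are disjoint and lie in $A(\alpha r/2)\setminus K(\alpha r/2)$. By the hypothesis and \eqref{fed}, this set has volume at most $C\delta r^{d'-d}$. Hence $|Z|\le C\delta r^{-d}$, and Lemma \ref{Lcap}(c) gives $r^{d-s}\cp_{s,r}(T_r)\le C\delta$. Here $C$ is independent of $\delta$, so $(P_s)$ holds.

(c) By \eqref{fed} and Lemma \ref{Lgood}(b), $\UL\MM_d(A)\ge\HH_d(A)$. Given $\eta>0$, choose a good set $K$ such that \eqref{reg1} holds with $F=K$. Let $Z$ be a maximal $r$-separated subset of $A\setminus K(r)$. Since $s>d'$, we have $I_{s,r}(Z)\le C|Z|r^{-s}$. So Lemma \ref{Lcap}(b) gives $|Z|\le C\eta r^{-d}$ for small $r$. For any $\Lambda>0$,
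$$
A(\Lambda r)\subset K((\Lambda+1)r)\cup Z((\Lambda+1)r).
$$
It follows that $\OL\MM_d(A)\le(1+1/\Lambda)^{d'-d}\HH_d(A)+C_\Lambda\eta$. Let $\eta\to0$ and then $\Lambda\to\infty$.

(d) Put $h_j:=2^{-jd'/d}$ and $R_j:=2^jh_j$, so that $R_j\to0$. Define
$$
G_j:=h_j\{1,\dots,2^j\}^{d'},\qquad G:=\{0\}\cup\bigcup_{j\ge1}G_j.
$$
Let $A$ be the union of the countable compact set $G$ and a $d$-sphere disjoint from it. Since $|G_j|=h_j^{-d}$, we have $\mathcal L_{d'}(G(h_j/2))\ge ch_j^{d'-d}$. Thus $\OL\MM_d(A)>\HH_d(A)>0$. For small $r$ we have $T_r=G$. By (a), it suffices to show that $r^{d-d'}\cp_{d',r}(G)\to0$.

The origin and the grids with $R_j<2r$ lie in $[0,2r]^{d'}$, and together contribute $O(r^d)$. If $R_j\ge2r$, Lemma \ref{Lcap}(c) gives $\cp_{d',r}(G_j)\le Ch_j^{-d}r^{d'}$. Also, Lemma \ref{Lcap}(c),(d), with the exponents $d'+1>d'$ and the interval $[r,R_j]$, gives $\cp_{d',r}([0,R_j]^{d'})\le CR_j^{d'}/\log(R_j/r)$. In terms of $u_j:=r/h_j$,
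$$
r^{d-d'}\cp_{d',r}(G_j)\le C\min\Big\{u_j^d,\ \frac{u_j^{d-d'}}{\log(2^j/u_j)}\Big\},\qquad 2^j/u_j\ge2.
$$
The $u_j$ form a geometric progression. So the terms with $u_j\notin[1/\Lambda,\Lambda]$ sum to $O(\Lambda^{-d}+\Lambda^{d-d'})$. For fixed $\Lambda$ there are boundedly many other terms, and they tend to $0$, because their indices tend to infinity as $r\to0$. Subadditivity and $\Lambda\to\infty$ complete the proof. \qed

\section{Proof of the separation result: Theorem \ref{T4}.}

As in \cite{KS}, we compare the potential at a point of the configuration with the potential at a vacant site. An averaged site costs an error of order $N\log N$. We choose the site instead near the minimum of the long-range part of the potential, and prove a minimum principle which shows that few points lie there. The principle rests on the probability density
$$
\varphi(t):=\frac8{(1+t)q(t)^2},\qquad q(t):=8+\log(1+t),\qquad t\ge0,
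$$
whose tail is $\Phi(t):=\int_t^\infty\varphi=8/q(t)$. It is a continuous substitute for the Gregory coefficients, that is, the coefficients of $1+z/\log(1-z)$, whose positivity is a case of Kaluza's theorem \cite{Kal}.

\begin{lemma}\label{Lphi}
For $t\ge0$ and $0\le t_0\le t$,
$$
\int_0^t\frac{\varphi(u)\,du}{1+t-u}\le\frac1{1+t}-\varphi(t),\qquad
\int_{t_0}^t\frac{\varphi(u)\,du}{1+t-u}\le\frac{\Phi(t_0)}{1+t}.
$$
\end{lemma}

\begin{proof}
Put $\lambda:=\log(1+t)$. We first show that
\begin{equation}\label{seven}
\int_0^t\frac{q(t)^2}{q(u)^2}\,\frac{du}{1+t-u}\le\lambda+7.
\end{equation}
For $u\ge t/2$ we have $q(t)\le q(u)+1$. Hence $q(u)\ge\lambda$ and $q(t)^2/q(u)^2\le1+3/q(u)$, and this range contributes at most $\lambda+3$. For $u\le t/2$ we have
$$
\frac{q(t)}{q(u)}\le1+\frac18\log\frac{1+t}{1+u}\le\Big(\frac{1+t}{1+u}\Big)^{1/4},\qquad1+t-u\ge\frac{1+t}2.
$$
This range contributes at most $2(1+t)^{-1/2}\int_0^t(1+u)^{-1/2}du\le4$, and \eqref{seven} follows.

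Since $u\varphi(u)\le8/q(u)^2$, inequality \eqref{seven} gives
$$
\int_0^t\frac{u\varphi(u)\,du}{1+t-u}\le\frac{8(q(t)-1)}{q(t)^2}=\Phi(t)-(1+t)\varphi(t).
$$
Using $\frac{1+t}{1+t-u}=1+\frac u{1+t-u}$, we conclude that
$$
(1+t)\int_{t_0}^t\frac{\varphi(u)\,du}{1+t-u}\le\Phi(t_0)-(1+t)\varphi(t).
$$
Both assertions follow, as $\Phi(0)=1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T4}]
Decreasing $\gamma$, we may assume that $w$ is $\gamma$-H\"older. Constants below depend only on $A$ and $w$. For each fixed $N$, the finiteness of the minimal energy bounds $\delta(\omega^*_N)$ from below, so we may assume that $N$ is large. Let $\omega_N^*=\{x_1,\dots,x_N\}$ and $h:=N^{-1/d}$.

\emph{Step 1: Gaussian estimates.} Within distance $2r$ of any of its points, for small $r$, the set $A$ is a graph over the tangent plane with slope $O(r^\gamma)$. A ball of radius $r$ projects onto a $d$-ball of radius $r$ in that plane. Therefore, for all $r>0$,
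\begin{equation}\label{flat}
\begin{aligned}
\mu(B(x,r))&\le\beta_dr^d(1+C\min\{1,r^\gamma\}),&&x\in\RR^{d'},\\
\mu(B(x,r))&\ge\beta_dr^d(1-C\min\{1,r^\gamma\}),&&x\in A.
\end{aligned}
\end{equation}
This is the only geometric property of $A$ that we use. Put
$$
G_t(x):=(\pi th^2)^{-d/2}e^{-|x|^2/(th^2)},\qquad\psi(t):=\min\{1,(th^2)^{\gamma/2}\}.
$$
Integrating \eqref{flat} over the level sets of $G_t$ gives
\begin{equation}\label{mass}
\int G_t(y-x)\,d\mu(y)\le1+C\psi(t)\quad(x\in\RR^{d'}).
\end{equation}
For $x\in A$ the same integral is at least $1-C\psi(t)$, and $\int G_t(y-x)|y-x|^\gamma d\mu(y)\le C(th^2)^{\gamma/2}$. Completing the square gives
$$
G_u(y-x)G_t(y-z)=G_{u+t}(x-z)\,G_{ut/(u+t)}\Big(y-\frac{tx+uz}{u+t}\Big).
$$
Since $ut/(u+t)\le u$, it follows from \eqref{mass} that
\begin{equation}\label{semi}
\int G_u(y-x)G_t(y-z)\,d\mu(y)\le(1+C\psi(u))\,G_{u+t}(x-z).
\end{equation}
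Finally, $\psi(u)\le h^{\gamma/2}$ for $u\le1/h$, and $\Phi(1/h)\le C/\log N$. By Lemma \ref{Lphi},
\begin{equation}\label{err}
\int_0^\infty\varphi(u)\psi(u)\,du\le\frac C{\log N},\qquad
\int_0^t\frac{\varphi(u)\psi(u)}{1+t-u}\,du\le\frac C{(1+t)\log N}.
\end{equation}

\emph{Step 2: splitting the potential.} With $c_0:=\pi^{-d/2}\Gamma(d/2)$, we have $c_0|x|^{-d}=S(x)+L(x)$, where
$$
S(x):=\int_0^1G_t(x)\frac{dt}t=\frac{\pi^{-d/2}}{|x|^d}\int_{|x|^2/h^2}^\infty z^{d/2-1}e^{-z}dz,\qquad
L(x):=\int_0^\infty\frac{G_{1+t}(x)}{1+t}\,dt.
$$
Thus $L(0)=CN$, and
\begin{equation}\label{S}
0\le S(x)\le C|x|^{-d}e^{-|x|^2/(2h^2)},\qquad S(x)\ge c|x|^{-d}\ \text{ for }|x|\le h.
\end{equation}
The function $v(y):=\sum_jw(y,x_j)L(y-x_j)$ is continuous on $A$. Let $v_0=v(y_0)$ be its minimum. By \eqref{mass} and $\mu(A)<\infty$, we have $\int G_t(y-x_j)\,d\mu(y)\le C\min\{1,(th^2)^{-d/2}\}$. Averaging $v$ over $A$ therefore gives
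\begin{equation}\label{v0}
v_0\le CN\log N.
\end{equation}

\emph{Step 3: the minimum principle.} As $w$ is positive and H\"older continuous, there is $C_w$ such that $w(y,z)\le(1+C_w|y-y_0|^\gamma)\,w(y_0,z)$ for all $y,z\in A$. Define
$$
J(y):=\frac1{1+C_w|y-y_0|^\gamma}\int_0^\infty\varphi(u)G_u(y-y_0)\,du.
$$
Step 1 gives $\int J\,d\mu\ge1-C\int\varphi\psi\ge1-C/\log N$. By \eqref{semi}, Lemma \ref{Lphi} and \eqref{err},
\begin{align*}
\int Jv\,d\mu&\le\sum_jw(y_0,x_j)\int_0^\infty G_{1+t}(y_0-x_j)\int_0^t\frac{\varphi(u)(1+C\psi(u))}{1+t-u}\,du\,dt\\
&\le\Big(1+\frac C{\log N}\Big)v_0-\sum_jw(y_0,x_j)\int_0^\infty\varphi(t)G_{1+t}(y_0-x_j)\,dt.
\end{align*}
Subtracting $v_0\int J\,d\mu$ and using \eqref{v0}, we obtain
$$
\int J\,(v-v_0)\,d\mu+\sum_jw(y_0,x_j)\int_0^\infty\varphi(t)G_{1+t}(y_0-x_j)\,dt\le CN.
$$
Both terms are nonnegative. In the first, $J\ge cN$ on $B(y_0,h)$. In the second, keep only $3\le t\le4$. This gives
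\begin{equation}\label{key}
\int_{B(y_0,h)}(v-v_0)\,d\mu\le C,\qquad\sum_je^{-|y_0-x_j|^2/(4h^2)}\le C.
\end{equation}

\emph{Step 4: a vacant site.} By \eqref{key}, boundedly many $x_j$ lie in $B(y_0,2h)$. So by \eqref{flat} there is a constant $\eta\in(0,1)$ for which the set $B(y_0,h)\setminus\bigcup_jB(x_j,\eta h)$ has $\mu$-measure at least $c/N$. By \eqref{key}, this set contains a point $y\in A$ with $v(y)\le v_0+CN$. Since $|y-x_j|^2\ge\frac12|y_0-x_j|^2-h^2$, estimates \eqref{S} and \eqref{key} give $\sum_jS(y-x_j)\le CN$. Hence
$$
c_0\sum_j\frac{w(y,x_j)}{|y-x_j|^d}\le v_0+CN.
$$
Moving $x_i$ to $y$ cannot lower the energy. Therefore
$$
v(x_i)-w(x_i,x_i)L(0)+\sum_{j\ne i}w(x_i,x_j)S(x_i-x_j)=c_0\sum_{j\ne i}\frac{w(x_i,x_j)}{|x_i-x_j|^d}\le v_0+CN.
$$
Since $v(x_i)\ge v_0$, we conclude that $S(x_i-x_j)\le CN$ for all $j\ne i$. By \eqref{S}, $|x_i-x_j|\ge ch$.
\end{proof}

{\bf Remark.} Theorem \ref{C} is sharp for $s=d=1$ and $w\equiv1$ on the set
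$$
A=[0,1]\cup\{2\}\cup\{2+2^{-j}:j\ge1\}.
$$
Put $\Lambda:=N\log N$, and suppose that $y=2+2^{-j}\notin\omega_N^*$. Moving the point of largest potential to $y$ cannot lower the energy, so $\sum_i|y-x_i|^{-1}\ge\EE_1(A,N)/N\ge c\Lambda$. On the other hand, by Theorem \ref{C}, at most $C+\log_2^+(\Lambda/2^j)$ points of $\omega_N^*$ lie in $[2,y)$. Hence
$$
\sum_i|y-x_i|^{-1}\le N+2^{j+1}\big(C+\log_2^+(\Lambda/2^j)\big).
$$
These bounds are incompatible if $2^j\le\eta\Lambda$, where $\eta$ is a small constant and $N$ is large. So $\omega_N^*$ contains every such point $2+2^{-j}$, and $\delta(\omega_N^*)\le C/(N\log N)$.

\end{document}
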